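# Global well-posedness of planar non-resistive MHD with vacuum for non-decaying data in the local energy class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar compressible viscous MHD equations on the line, without resistivity or heat conduction. Li and Li proved global well-posedness for bounded densities of finite mass and for data of finite energy with one derivative in $L^2$. We remove finite mass, finite energy and differentiability. We assume only that the density is bounded and that the energy of each interval is at most a constant times one plus its mass. For all such data we prove global existence, uniqueness and Lipschitz dependence. Arbitrary vacuum is allowed, and no far-field state is prescribed. The solution is strong whenever the data have one derivative uniformly locally in $L^2$.

## 1. Introduction

In the Lagrangian coordinate $y\in\mathbb R$ the equations are

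$$
J_t=u_y,\qquad (Jh)_t=w_y,\qquad P_t+\gamma\frac{u_y}{J}P=(\gamma-1)\frac{u_y^2+\mu|w_y|^2}{J^2},\tag{1.1}
$$

$$
\rho_0U_t=S_y,\qquad U=(u,w),\qquad S=(G,F)=\Big(\frac{u_y}{J}-P-\frac{|h|^2}2,\ \ \mu\frac{w_y}{J}+h\Big),\tag{1.2}
$$

with $(J,\sqrt{\rho_0}\,U,h,P)|_{t=0}=(1,\sqrt{\rho_0}\,U_0,h_0,P_0)$. Here $\gamma>1$, $\mu>0$, $J$ is the Jacobian of the flow, $\rho_0/J$ is the density, $P$ is the pressure and $u$ is the longitudinal velocity. The transverse velocity and magnetic field are $w,h\in\mathbb R^2$.

This is the system of [1] after the rescaling $t=4\pi\lambda t'$, $U=U'/(4\pi\lambda)$, $P=P'/(4\pi)$, $\rho_0=4\pi\lambda^2\rho_0'$, $\mu=\lambda\mu'$. For $w=h=0$ it is the full Navier–Stokes system without heat conduction. The energy density is

$$
e=\tfrac12\rho_0|U|^2+\varepsilon,\qquad \varepsilon=\frac{JP}{\gamma-1}+\frac{J|h|^2}{2},
$$

and $e_0$ is its initial value. Throughout, the data are measurable, $P_0\ge0$, $0\le\rho_0\le\bar\rho$, and $\rho_0$ is not a.e. zero.

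### 1.1. Known results

To my knowledge, the most general global theorem for (1.1)–(1.2) is the following. We use it to construct approximate solutions.

**Theorem A** (Li–Li [1, Theorem 2.1]). *Let $\rho_0,P_0\in L^1$, $\sqrt{\rho_0}U_0,U_0',P_0'\in L^2$ and $h_0\in H^1$. There is a unique global solution such that, on each $[0,T]$, $\inf J>0$ and*

$$
\begin{gathered}
J-1,\ h,\ P\in C_tH^1,\qquad \sqrt{\rho_0}U\in C_tL^2,\qquad U_y,\ J_t,\ h_t\in L^\infty_tL^2\cap L^2_tH^1,\\
\sqrt{\rho_0}U_t,\ \sqrt t\,U_{yt}\in L^2_tL^2,\qquad P_t\in L^4_tL^2\cap L^{4/3}_tH^1 .
\end{gathered}
$$

Later work keeps these restrictions. Li, Li, Liu and Zhong [2] propagate entropy bounds, again assuming finite mass, finite energy and Sobolev regularity. Li and Li [3] treat positive resistivity under exactly the hypotheses of Theorem A. The Navier–Stokes predecessors are [4, 5].

Related results concern other systems. With resistivity and heat conduction, large solutions are known for data tending to a constant non-vacuum state [6]. Shang [7] treats an isentropic model with degenerate viscosity and finite mass. Rough data are treated in [8] for a heat-conducting gas without vacuum, and in [9] for an isentropic initial-boundary value problem with vacuum.

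### 1.2. The new result

Write $M(I)=\int_I\rho_0\,dy$. Our only further hypothesis is that, for some $A>0$,

$$
\int_I e_0\,dy\le A\,\big(1+M(I)\big)\quad\text{for every interval } I.\tag{H}
$$

Let $m(y)=\int_0^y\rho_0$, and define the *cells* $I_j=\{y:|m(y)-j|<1\}$ for $j\in\mathbb Z$. These intervals cover $\mathbb R$. Some may be empty or unbounded. Condition (H) holds for some $A$ exactly when $\sup_j\int_{I_j}e_0<\infty$.

**Definition.** A measurable $(J,U,h,P)$ is a *solution* if, for every $T$, we have $U\in L^1(0,T;W^{1,1}_{\rm loc})$ and the following hold.

1. For a.e. $y$, the function $(J,h,P)(y,\cdot)$ is absolutely continuous on $[0,T]$, starts from $(1,h_0(y),P_0(y))$, has $P\ge0$, and satisfies (1.1).
2. For all $j$, $\sqrt{\rho_0}U\in C([0,T];L^2(I_j))$ with initial value $\sqrt{\rho_0}U_0$, and (1.2) holds in distributions.
3. For some $K<\infty$, we have $J\ge1/K$ for $t\le T$ and
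$$
\sup_{0\le t\le T}\int_{I_j}e\,dy+\int_0^T\!\!\int_{I_j}\Big(J|S|^2+t\,|(\sqrt{\rho_0}U)_t|^2\Big)dy\,dt\le K\quad\text{for all } j.\tag{1.3}
$$

Thus all the equations hold almost everywhere. The solutions of Theorem A belong to this class.

**Theorem 1.** *Assume* (H).

**(a) Existence and uniqueness.** *There is a unique global solution. For each $T$, the constant $K$ can be chosen to depend only on $\gamma,\mu,\bar\rho,A,T$, and so that $P+|h|^2\le K/t$ for $0<t\le T$.*

**(b) Lipschitz dependence.** *Let $\delta$ denote the difference of two solutions with the same $\rho_0$ whose data satisfy* (H). *Then for all $k\in\mathbb Z$,*

$$
\begin{aligned}
\sup_{t\le T}\Big(\|(\sqrt{\rho_0}\,\delta U,\ \delta\sqrt J,\ \delta h)\|_{L^2(I_k)}^2&+\|\delta(JP)\|^2_{L^1(I_k)}\Big)+\int_0^T\|\delta S\|^2_{L^2(I_k)}dt\\
&\le C\sum_j2^{-|j-k|}\,\|(\sqrt{\rho_0}\,\delta U_0,\ \delta h_0,\ \delta\sqrt{P_0})\|^2_{L^2(I_j)},
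\end{aligned}
$$

*where $C=C(\gamma,\mu,\bar\rho,A,T)$.*

**(c) Strong solutions.** *If also $\sup_j\|(U_0',h_0',P_0')\|_{L^2(I_j)}<\infty$, then $J,1/J,h,P$ are bounded on $\mathbb R\times[0,T]$ and, uniformly in $j$,*

$$
\operatorname*{ess\,sup}_{t\le T}\|(U_y,J_y,h_y,P_y)\|^2_{L^2(I_j)}+\int_0^T\|(\sqrt{\rho_0}U_t,\,U_{yy})\|^2_{L^2(I_j)}dt\le C.\tag{1.4}
$$

*If $e_0\in L^1(\mathbb R)$ and $U_0',h_0',P_0'\in L^2(\mathbb R)$, then* (1.4) *holds with $\mathbb R$ in place of $I_j$, whether or not the mass is finite.*

The theorem covers the following data, all beyond Theorem A.

- All data of finite energy, with any bounded density and no differentiability.
- All data with $\sup_y\int_y^{y+1}e_0<\infty$, provided $\inf_y\int_y^{y+L}\rho_0>0$ for some $L$. This includes arbitrary bounded $U_0,h_0,P_0$, such as large Riemann data or almost periodic data.
- Any bounded density, with $U_0$ bounded and $P_0+|h_0|^2\le C\rho_0$. An example is a half-line of gas next to vacuum.

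To my knowledge the result is new even when $w=h=0$.

Some growth restriction is necessary: $\rho_0=1$, $u=-y$, $w=h=0$, $J=1-t$, with a suitable $P=P(t)$, solves the equations and collapses at $t=1$. We do not claim that the linear growth in (H) is optimal, or that the bounds are uniform in $T$.

### 1.3. Method

The fluxes $G$ and $F$ are those of [1]. Formula (2.3) goes back to Kazhikhov and Shelukhin [10], and the use of time weights to Hoff [11]. Comparing the energy of a large window with the flux through its ends is a familiar strategy for infinite particle systems [12].

There are two new ingredients.

1. Viscous heating is irreversible. As a result, the final energy and the net impulse of a particle bound its entire stress history (Lemma 3). A pigeonhole argument then finds, in each large window, a particle across which only a bounded amount of energy passes (Proposition 4).
2. The work of the stress difference along two particle histories is coercive, up to lower-order terms, with constants independent of the initial pressure and magnetic field (Lemma 6).

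### 1.4. Conventions

Fix $T$. Constants in $\lesssim$ and $\approx$, and constants $c,C>0$, depend only on $\gamma,\mu,\bar\rho,A,T$ and on any bound $K$ assumed in the statement at hand.

Put $I_j^*=\{|m-j|<2\}=I_{j-1}\cup I_j\cup I_{j+1}$ and $\varphi_j=\min\{1,(2-|m-j|)_+\}$. Then $\varphi_j=1$ on $I_j$, $\varphi_j=0$ off $I_j^*$, and $|\partial_y\varphi_j|\le\rho_0$. A nonempty $I_j$ or $I_j^*$ has length at least $2/\bar\rho$, so on it

$$
\|f\|_\infty^2\lesssim\|f\|_2^2+\|f\|_2\|f_y\|_2 .\tag{1.5}
$$

Since $S_y=\rho_0U_t$, (1.3) and (1.5) give, for every solution,

$$
\int_0^Tt^{1/2}\|S\|^2_{L^\infty(I_j)}dt\lesssim1.\tag{1.6}
$$

Boundary terms at infinity vanish because of the following fact.

> **(B)** On a half-line, let $f,g\in W^{1,1}_{\rm loc}$ with $f_y\in L^1+L^2$, $g\in L^2$ and $(f\cdot g)_y\in L^1$. Then $f\cdot g\to0$ at infinity.

Indeed, the limit exists and $|f|=O(|y|^{1/2})$. A nonzero limit would contradict $g\in L^2$.

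## 2. The history of one particle

Set

$$
a=Jh,\qquad B=\tfrac12J|h|^2,\qquad q=P+\tfrac12|h|^2,\qquad Q=Jq=(\gamma-1)\varepsilon+(2-\gamma)B.
$$

Then $0\le B\le\varepsilon$ and $Q\approx\varepsilon$. At fixed $y$, the equations (1.1) are equivalent to

$$
J_t=JG+Q,\qquad \mu a_t=JF-a,\qquad \varepsilon_t=JG^2+GQ+\frac{J|F|^2-F\cdot a}{\mu}.\tag{2.1}
$$

Here $U_y=(J_t,a_t)$, and the last equation says $\varepsilon_t=S\cdot U_y$.

A *history* on $[0,\tau]$, where $\tau\le T$, consists of $S\in L^2(0,\tau)$ and an absolutely continuous solution $(J,h,P)$ of (2.1) with $J>0$, $P\ge0$ and $J(0)=1$. Put $\Phi(t)=\int_0^tG\,ds$. Every history satisfies

$$
B_t=-GB-qB+\frac{F\cdot a-2B}{\mu},\tag{2.2}
$$

$$
Y:=Je^{-\Phi}=\exp\int_0^tq\,ds,\qquad Y_t=e^{-\Phi}Q.\tag{2.3}
$$

In particular, $Y$ is nondecreasing and $J\ge e^{\Phi}$.

**Lemma 2.** *Consider a history on $[0,\tau]$.*

(a) *If $\int_{t_0}^\tau|G|\le K$, then $\varepsilon(t)\approx\varepsilon(t_0)+\int_{t_0}^tJ|S|^2$ for $t_0\le t\le\tau$.*

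(b) *If $|\Phi|\le K$ on $[0,\tau]$, then $\int_0^\tau J|S|^2\lesssim\varepsilon(0)+\varepsilon(\tau)+\int_0^\tau\varepsilon$.*

(c) *If $\int_0^\tau t^{1/2}|S|^2\le K$, then with $\mathcal E(t)=\varepsilon(0)+\int_0^tJ|S|^2$,*

$$
\varepsilon\approx\mathcal E,\qquad J\approx1+\int_0^t\mathcal E,\qquad\int_0^t|\varepsilon_t|\lesssim\mathcal E(t),\qquad t\mathcal E\lesssim J,\qquad\int_0^\tau|h|^2\lesssim1 .
$$

*In particular, $t(P+|h|^2)\lesssim1$.*

*Proof.* (a) Since $|F\cdot a|\le\frac12J|F|^2+B$,

$$
cJ|S|^2-C(1+|G|)\varepsilon\le\varepsilon_t\le CJ|S|^2+C(1+|G|)\varepsilon.\tag{2.4}
$$

Apply Gronwall's lemma to both inequalities.

(b) We have $|(2-\gamma)GB|\le\frac12JG^2+CB^2/J$ and $B^2/J\le qB$. Hence

$$
e^{(\gamma-1)\Phi}\big(e^{-(\gamma-1)\Phi}\varepsilon\big)_t\ge cJ|S|^2-C(qB+B).
$$

Therefore $\int_0^\tau J|S|^2\lesssim\varepsilon(\tau)+\int_0^\tau qB+\int_0^\tau\varepsilon$. By (2.2), $(e^\Phi B)_t+e^\Phi qB\le e^\Phi|F||a|/\mu$. Thus

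$$
\int_0^\tau qB\lesssim\varepsilon(0)+\Big(\int_0^\tau J|F|^2\Big)^{1/2}\Big(\int_0^\tau\varepsilon\Big)^{1/2}.
$$

Young's inequality gives (b).

(c) By Cauchy–Schwarz, $\int_0^\tau|S|\lesssim1$. The first three claims follow from (a), (2.3) and (2.4). In particular, $J(s)\lesssim J(t)$ for $s\le t$, so

$$
t\mathcal E(t)=\int_0^t\mathcal E+\int_0^tsJ|S|^2\,ds\lesssim J(t).
$$

The equation for $a$ gives $|a(t)|\lesssim|h(0)|+\int_0^tJ|F|\lesssim|h(0)|+J(t)$. Also $J\gtrsim1+t|h(0)|^2$. Hence

$$
|h|\lesssim1+\frac{|h(0)|}{1+t|h(0)|^2}.
$$

The last fraction has norm at most $1$ in $L^2(0,\infty)$. ∎

The next lemma assumes bounds at the final time only.

**Lemma 3.** *If a history on $[0,\tau]$ has $\varepsilon(\tau)\le K$ and $|\Phi(\tau)|\le K$, then $\int_0^\tau|S|^2\lesssim1$.*

*Proof.* We first show that $Y(\tau)\lesssim1$. Let $t_0\ge0$ be the least time with $\int_{t_0}^\tau|G|\le1$. On $[t_0,\tau]$ we have $|\Phi|\le K+1$. By Lemma 2(a), $\varepsilon\lesssim1$ there and $\int_{t_0}^\tau JG^2\lesssim1$. So (2.3) gives $Y(\tau)\le Y(t_0)+C$.

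If $t_0=0$, then $Y(t_0)=1$. Otherwise, since $Y$ is nondecreasing,

$$
1=\Big(\int_{t_0}^\tau|G|\Big)^2\le\frac{Te^{K+1}}{Y(t_0)}\int_{t_0}^\tau JG^2\lesssim\frac1{Y(t_0)} .
$$

In both cases $Y(\tau)\lesssim1$. Consequently

$$
\int_0^\tau q\lesssim1,\qquad J(\tau)\approx1,\qquad P(\tau)\lesssim1.
$$

Next let $\sigma=J_t/J=G+q$. By (1.1), $P_t\ge-\gamma\sigma P+(\gamma-1)\sigma^2$. Hence

$$
\frac d{dt}\big[\log(1+P)+\gamma\log J\big]\ge\frac{(\gamma-1)\sigma^2+\gamma\sigma}{1+P}\ge\frac{\gamma-1}{2}\,\frac{\sigma^2}{1+P}-C.
$$

The bracket is nonnegative at $t=0$ and at most $C$ at $t=\tau$. So $\int_0^\tau\sigma^2/(1+P)\lesssim1$, and

$$
\int_0^\tau|G|\le\Big(\int_0^\tau\frac{\sigma^2}{1+P}\Big)^{1/2}\Big(\int_0^\tau(1+q)\Big)^{1/2}+\int_0^\tau q\lesssim1 .
$$

Thus $J\gtrsim1$ on $[0,\tau]$. Lemma 2(a), now with $t_0=0$, gives $\int_0^\tau J|S|^2\lesssim\varepsilon(\tau)\le K$. ∎

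## 3. The local energy bound

In Sections 3 and 4 we consider a solution from Theorem A whose data satisfy (H). **The constants do not depend on its total mass, total energy or Sobolev norms**, except as stated in Proposition 5(b).

For such a solution $S\in L^2(0,T;H^1)$, and every $y$ gives a history. Moreover,

$$
e_t=(S\cdot U)_y\in L^1(\mathbb R\times(0,T)),\qquad\Phi_y=\rho_0(u-u_0).\tag{3.1}
$$

So $e\in C([0,T];L^1)$. By (B), $S\cdot U\to0$ as $y\to\pm\infty$ for a.e. $t$.

**Proposition 4.** *On $\mathbb R\times[0,T]$ we have $|\Phi|\lesssim1$ and $J\gtrsim1$. For all $j$,*

$$
\sup_{t\le T}\int_{I_j}e\,dy+\int_0^T\!\!\int_{I_j}J|S|^2\,dy\,dt\lesssim1 .
$$

*Proof.* Put

$$
L=6A(2+T),\qquad M_0=3\bar\rho\,\big(2+4\sqrt{6LT}\big).
$$

Let $R\ge1$ be an integer multiple of $M_0$, to be chosen, and define

$$
E(t)=\sup\Big\{\int_Ie(y,t)\,dy:\ I\text{ an interval with }M(I)\le R\Big\}.
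$$

The function $E$ is continuous, and $E(0)\le2AR$.

**Step 1: finding a barrier.** *Suppose that $E\le6AR$ on $[0,\tau]$. We claim that every bounded interval $W$ of mass $R$ contains a point $\beta$ with*

$$
\int_0^\tau\big(|U|^2+|S|^2\big)(\beta,t)\,dt\le C_1,\tag{3.2}
$$

*where $C_1$ is independent of $R$ and $\tau$.*

Let $\nu(y)=e(y,0)+e(y,\tau)+\int_0^\tau e(y,t)\,dt$. Then $\int_W\nu\le LR$. Split $W$ into $R/M_0$ intervals of mass $M_0$. One of them, $W'$, satisfies

$$
\int_{W'}\nu\le LM_0.\tag{3.3}
$$

Split $W'$ into three consecutive intervals of mass $M_0/3$. By (3.3), each contains a set of positive measure on which $\rho_0>0$ and $\nu\le3L\rho_0$. Choose such points $\alpha$ in the first interval and $\beta$ in the third. Then

$$
\int_0^\tau|U(\alpha,t)|^2dt\le6L,\qquad\int_0^\tau|U(\beta,t)|^2dt\le6L,\qquad\varepsilon(\beta,\tau)\le3L\bar\rho.\tag{3.4}
$$

Let $\ell(t)=\int_\alpha^\beta J\,dy$, so that $\ell'=u(\beta)-u(\alpha)$. We have

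$$
\ell(0)=\beta-\alpha\ge \frac{M_0}{3\bar\rho}=2+4\sqrt{6LT},\qquad|\ell(t)-\ell(0)|\le2\sqrt{6LT}.
$$

Hence $\ell\ge1$ and $\frac12\le\ell/\ell(0)\le\frac32$ on $[0,\tau]$.

On $[\alpha,\beta]$ put $\chi(y,t)=\ell^{-1}\int_\alpha^yJ$. Then $0\le\chi\le1$ and

$$
\chi_t=\frac{u-(1-\chi)u(\alpha)-\chi u(\beta)}{\ell}.
$$

Multiply $\rho_0u_t=G_y$ by $\chi$ and integrate over $[\alpha,\beta]\times[0,\tau]$. Since $\int_\alpha^\beta JG=\ell'-\int_\alpha^\beta Q$, we obtain

$$
\Phi(\beta,\tau)=\log\frac{\ell(\tau)}{\ell(0)}+\Big[\int_\alpha^\beta\rho_0u\chi\,dy\Big]_{t=0}^{t=\tau}-\int_0^\tau\!\!\int_\alpha^\beta\Big(\frac Q\ell+\rho_0u\chi_t\Big)dy\,dt.
$$

By (3.3), (3.4) and Cauchy–Schwarz, each term on the right is bounded in terms of $\gamma,L,M_0$. Thus both $\varepsilon(\beta,\tau)$ and $|\Phi(\beta,\tau)|$ are bounded independently of $R$ and $\tau$. Lemma 3 and (3.4) give (3.2).

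**Step 2: closing the estimate.** Fix $R$ with $AR\ge C_1$. Suppose that $\tau\le T$ is the first time at which $E(\tau)=6AR$. Let $M(I)\le R$.

If the mass to the right of $I$ exceeds $R$, extend $I$ to a point satisfying (3.2) in an adjacent interval of mass $R$. Otherwise extend $I$ to $+\infty$. Do the same on the left.

The enlarged interval has mass at most $3R$. At a finite endpoint $\int_0^\tau|S\cdot U|\le C_1/2$, and at an infinite endpoint the flux vanishes. By (3.1) and (H),

$$
\int_Ie(y,\tau)\,dy\le A(1+3R)+C_1\le5AR.
$$

This contradicts $E(\tau)=6AR$. Hence $E\le6AR$ on $[0,T]$. Each cell is a union of at most two intervals of mass at most $R$, so the energy bound follows.

**Step 3: the remaining bounds.** Fix $y$. If the mass to its right exceeds $R$, Step 1 with $\tau=T$ gives $\beta\ge y$ with $M([y,\beta])\le R$ and $\sup_t|\Phi(\beta,t)|\lesssim1$. Otherwise take $\beta=+\infty$, where $\Phi$ vanishes. By (3.1),

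$$
|\Phi(y,t)-\Phi(\beta,t)|\le\int_y^\beta\rho_0(|u|+|u_0|)\lesssim1.
$$

Thus $|\Phi|\lesssim1$ and $J\ge e^\Phi\gtrsim1$. Finally, integrate the inequality of Lemma 2(b) over $I_j$. ∎

## 4. Smoothing and regularity

**Proposition 5.** (a) *For all $j$, $\int_0^T\int_{I_j}t\rho_0|U_t|^2\lesssim1$.*

(b) *If $\sup_j\|(U_0',h_0',P_0')\|_{L^2(I_j)}\le K$, then $J+|h|+P\lesssim1$ and the left side of* (1.4) *is $\lesssim1$. If $\|e_0\|_{L^1}+\|(U_0',h_0',P_0')\|_{L^2}\le K$, the same holds with $\mathbb R$ in place of $I_j$.*

*Proof.* Write $I=I_j^*$, $\varphi=\varphi_j$ and $D(t)=\int_IJ|S|^2$. By Proposition 4, $\int_0^TD\lesssim1$ and $\int_I\varepsilon\lesssim1$.

Let $(f,v,\kappa,g)$ be either $(F,w,\mu,w_y)$ or $(G,u,1,-Q_t)$. In both cases

$$
(Jf)_t=\kappa v_{yt}+g,\qquad f_y=\rho_0v_t.
$$

Put $x(t)=\int\varphi^2J|f|^2\le D(t)$ and $V(t)=\int\varphi^2\rho_0|v_t|^2$. By Theorem A, $x$ is bounded and locally absolutely continuous on $(0,T]$. Also $v_t\in H^1_{\rm loc}$ for a.e. $t$, because $\rho_0$ is not a.e. zero. Multiplying by $\varphi^2f$ and using (B) gives

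$$
\tfrac12x'+\kappa V=-2\kappa\int\varphi\varphi_y\,v_t\cdot f-\tfrac12\int\varphi^2u_y|f|^2+\int\varphi^2f\cdot g.
$$

Since $|\varphi_y|\le\rho_0$, the first term on the right is $O(V^{1/2}D^{1/2})$, and

$$
\|\varphi f\|_\infty^2\lesssim D+D^{1/2}V^{1/2}.\tag{4.1}
$$

For the other terms, (2.1) and (2.2) give

$$
\begin{gathered}
|u_y|\lesssim J|G|+\varepsilon,\qquad|F\cdot w_y|\lesssim J|F|^2+\varepsilon,\\
|Q_t|\lesssim|G|(J|G|+\varepsilon)+J|F|^2+(1+|h|^2)\varepsilon .
\end{gathered}
$$

Moreover,

$$
\int\varphi^2|f|^2(J|G|+\varepsilon)\lesssim\|\varphi f\|_\infty x^{1/2}D^{1/2}+\|\varphi f\|_\infty^2\lesssim Dx+\|\varphi f\|^2_\infty .
$$

By (4.1) and Young's inequality,

$$
x'+\kappa V\le C(1+D+Dx)+C\,\Gamma\,\|\varphi f\|_\infty,\tag{4.2}
$$

where $\Gamma=0$ if $f=F$, and $\Gamma=\int_I\big(J|F|^2+(1+|h|^2)\varepsilon\big)$ if $f=G$.

We also need an inequality for $\xi=e^{2\Phi}|h|^2$. From $h_t=(F-h)/\mu-(G+q)h$ and $|\Phi|\lesssim1$,

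$$
\xi_t\le C|F|^2-c\,\xi^2.\tag{4.3}
$$

**(a)** Take $f=F$, multiply (4.2) by $t$, and use $x\le D$. Gronwall's lemma gives $\sup_t tx+\int_0^TtV\lesssim1$. This holds for every $j$. So $t\int_IJ|F|^2\lesssim1$ and, by (4.1), $\sup_y\int_0^Tt|F|^2dt\lesssim1$.

By (4.3), $(t^2\xi)_t\le C+Ct^2|F|^2$. Hence $t|h|^2\lesssim1$.

Now take $f=G$. We have just shown that $t\Gamma\lesssim1$. For any $\eta>0$,

$$
\|\varphi G\|_\infty\le CD^{1/2}+C(tV)^{1/4}D^{1/4}t^{-1/4}\le\eta\,tV+C_\eta\big(1+D+t^{-1/2}\big).
$$

Multiply (4.2) by $t$, choose $\eta$ small, and apply Gronwall's lemma. This gives $\int_0^TtV\lesssim1$ and proves (a).

**(b)** By (H) and the Sobolev embedding on cells, $|h_0|+P_0\lesssim1$. Since only $\sqrt{\rho_0}U$ has a prescribed initial value, we first bound $x$ near $t=0$. Testing (1.2) with $\varphi^2(U-U_0)$ gives

$$
\int_0^t\!\!\int\varphi^2S\cdot U_y\le\int_0^t\!\!\int\Big(\varphi^2S\cdot U_0'+2\varphi\rho_0|S||U-U_0|\Big).
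$$

Also $S\cdot U_y\ge cJ|S|^2-C(Q^2+|a|^2)$. By Young's inequality and the time continuity in Theorem A,

$$
\limsup_{t\to0}\frac1t\int_0^t\!\!\int\varphi^2J|S|^2\lesssim\int_I\big(|U_0'|^2+Q(y,0)^2+|h_0|^2\big)\lesssim1 .
$$

So $\liminf_{t\to0}x(t)\lesssim1$, and we may use (4.2) without a time weight.

For $f=F$ this gives $\sup x+\int_0^TV\lesssim1$. Then (4.1) and (4.3) give $|h|\lesssim1$. Hence $\Gamma\lesssim1$, and (4.2) gives the same bound for $f=G$. Therefore

$$
\operatorname*{ess\,sup}_t\|S\|_{L^2(I_j)}^2+\int_0^T\Big(\|\sqrt{\rho_0}U_t\|_{L^2(I_j)}^2+\|S\|^2_{L^\infty(I_j)}\Big)dt\lesssim1 .
$$

By Lemma 2(c), $\varepsilon\lesssim1+\int_0^tJ|S|^2$ and $J\lesssim1+\int_0^t\varepsilon$. Gronwall's lemma gives $J+\varepsilon\lesssim1$.

The right sides of (2.1) are smooth in $Z=(J,a,\varepsilon)$ for $J>0$, and at most quadratic in $S$. So

$$
|\partial_tZ_y|\lesssim(1+|S|^2)|Z_y|+(1+|S|)|S_y|.
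$$

It follows that $\sup_t|Z_y|^2\lesssim|h_0'|^2+|P_0'|^2+\int_0^T|S_y|^2dt$ for a.e. $y$. Integrate this over $I_j$. Together with

$$
|U_y|\lesssim|S|+\sqrt\varepsilon,\qquad|U_{yy}|\lesssim|S_y|+(1+|S|)|Z_y|,
$$

this proves (1.4).

Under the global hypothesis, (3.1) gives $\int_{\mathbb R}e\le K$, and Lemma 2(b) gives $\int_0^T\int_{\mathbb R}J|S|^2\lesssim1$. The same proof then applies with $I=\mathbb R$ and $\varphi=1$. ∎

## 5. Comparing two histories

Consider two histories on $[0,T]$, indexed by $i=1,2$, with $\int_0^Tt^{1/2}|S_i|^2\le K$. Write $\delta f=f_1-f_2$. With $\mathcal E_i$ as in Lemma 2(c), put

$$
\Sigma=|S_1|+|S_2|,\qquad H=|h_1|+|h_2|,\qquad\mathcal E=\mathcal E_1+\mathcal E_2,\qquad\mathcal J=1+\int_0^t\mathcal E.
$$

We measure the difference of the histories by

$$
d=|\delta h(0)|^2+\big|\delta\sqrt{P(0)}\big|^2,\qquad\mathcal D(t)=\int_0^t\mathcal J|\delta S|^2,\qquad N(t)=\sup_{s\le t}|\delta\Phi(s)|,
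$$

and set $\Lambda=d+\mathcal D+\mathcal EN^2$. The functions $\mathcal E,\mathcal J,\mathcal D,N,\Lambda$ are nondecreasing.

**Lemma 6.** *With $\delta U_y=(\delta J_t,\delta a_t)$, we have for $t\le T$*

$$
|\delta\sqrt J|+|\delta h|\lesssim\Lambda^{1/2},\qquad|\delta\varepsilon|+|\delta B|\lesssim(\mathcal E\Lambda)^{1/2},\qquad\int_0^t|\delta U_y|\lesssim\big((1+\mathcal E)\Lambda\big)^{1/2},\tag{5.1}
$$

$$
\int_0^t\delta S\cdot\delta U_y\,ds\ge c\,\mathcal D(t)-C\Big(d+\mathcal E(t)N(t)^2+\int_0^ts(1+\Sigma^2)\mathcal D\,ds\Big).\tag{5.2}
$$

*The constants do not depend on $h_i(0)$ or $P_i(0)$.*

*Proof.* Lemma 2(c) gives $J_i\gtrsim1$, $J_1+J_2\approx\mathcal J$, $\varepsilon_1+\varepsilon_2\approx\mathcal E$, and

$$
t\mathcal E\lesssim\mathcal J,\qquad tH^2\lesssim1,\qquad\int_0^T(\Sigma+H^2+k)\,dt\lesssim1,\quad\text{where }k=t(1+\Sigma^2+H^4).\tag{5.3}
$$

We also have $H^2\lesssim\mathcal E$, $\int_0^t\Sigma^2\lesssim\mathcal E(t)$ and $\mathcal J\le1+t\mathcal E$. With (5.3), these give

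$$
\mathcal JH^2\lesssim\mathcal E,\qquad\int_0^t\mathcal J\Sigma^2\lesssim\mathcal E(t).\tag{5.4}
$$

Let $z=|\delta J|+|\delta a-\delta a(0)|$, so that $z(0)=0$ and $|\delta a|\le\sqrt d+z$. The identities

$$
(J_1+J_2)\,\delta h=2\delta a-(h_1+h_2)\,\delta J,\qquad2\delta B=(h_1+h_2)\cdot\delta a-(h_1\cdot h_2)\,\delta J
$$

imply

$$
\mathcal J|\delta h|\lesssim\sqrt d+(1+H)z,\qquad|\delta B|\lesssim H\big(\sqrt d+(1+H)z\big).\tag{5.5}
$$

**Step 1: the difference of the states.** Define $\theta(t)=\sup_{s\le t}|\delta\varepsilon(s)|^2/\mathcal E(s)$, with $0/0=0$. This is bounded, because $|\delta\varepsilon|\lesssim\mathcal E$. By (2.1) and (5.5),

$$
z(t)\lesssim\int_0^t\Big(\mathcal J|\delta S|+|\delta\varepsilon|+(1+H)\sqrt d+(1+\Sigma+H^2)z\Big)ds.
$$

Since $\int_0^t\mathcal E^{1/2}\le(t\mathcal J)^{1/2}$, Cauchy–Schwarz and Gronwall's lemma give

$$
z^2\lesssim t\mathcal J(\Lambda+\theta).\tag{5.6}
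$$

In the equation for $\varepsilon$, write $GQ=(\gamma-1)G\varepsilon+(2-\gamma)GB$ and subtract. This gives

$$
|\delta\varepsilon_t-(\gamma-1)\varepsilon_1\delta G|\lesssim r+\Sigma|\delta\varepsilon|,\tag{5.7}
$$

where

$$
r=(\mathcal J\Sigma+B_1+|a_1|)\,|\delta S|+\Sigma\big(\Sigma|\delta J|+|\delta a|+|\delta B|\big).
$$

By (5.4), $B_1+|a_1|\lesssim\mathcal JH(1+H)\lesssim(\mathcal J\mathcal E)^{1/2}(1+H)$. So the first part of $r$ has integral $\lesssim(\mathcal E\mathcal D)^{1/2}$ over $(0,t)$.

By (5.5), the second part is $\lesssim\Sigma\big[(1+\Sigma+H^2)z+(1+H)\sqrt d\big]$. Its integral is at most a constant times

$$
\Big(\int_0^t\mathcal J\Sigma^2\Big)^{1/2}\Big(d+\int_0^t(1+\Sigma^2+H^4)\frac{z^2}{\mathcal J}\Big)^{1/2}.
$$

Using (5.3), (5.4) and (5.6), we conclude that

$$
\int_0^tr\lesssim\mathcal E(t)^{1/2}\Big(\Lambda(t)+\int_0^tk\theta\Big)^{1/2}.\tag{5.8}
$$

Integration by parts and Lemma 2(c) give $|\int_0^t\varepsilon_1\delta G|\lesssim\mathcal EN\le(\mathcal E\Lambda)^{1/2}$. Also $|\delta\varepsilon(0)|\lesssim(\mathcal E(0)d)^{1/2}$. By (5.7) and Gronwall's lemma, $|\delta\varepsilon(t)|$ is therefore bounded by a constant times the right side of (5.8).

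Hence $\theta\lesssim\Lambda+\int_0^tk\theta$, and so $\theta\lesssim\Lambda$. We have proved

$$
z^2\lesssim t\mathcal J\Lambda,\qquad|\delta\varepsilon|+\int_0^tr\lesssim(\mathcal E\Lambda)^{1/2}.\tag{5.9}
$$

Since $tH^2\lesssim1$, it follows that $\sqrt d+(1+H)z\lesssim(\mathcal J\Lambda)^{1/2}$. Now (5.1) follows from (5.4), (5.5), (5.9) and

$$
|\delta\sqrt J|\lesssim\mathcal J^{-1/2}|\delta J|,\qquad|\delta U_y|\lesssim\mathcal J|\delta S|+\Sigma|\delta J|+|\delta Q|+|\delta a|.
$$

**Step 2: the work of the pressure difference.** In (2.2), $qB=\frac12|h|^2Q$. Hence

$$
|\delta B_t|\lesssim r+|\delta B|+H^2|\delta Q|+\mathcal EH|\delta h|.
$$

By (5.5), (5.9) and $t\mathcal E\lesssim\mathcal J$,

$$
\mathcal EH|\delta h|\lesssim(\mathcal E\Lambda)^{1/2}\Big(\frac{H\mathcal E^{1/2}}{\mathcal J}+H+H^2\Big).
$$

Since $\mathcal J'=\mathcal E$, we have $\int_0^T\mathcal E/\mathcal J^2\le1$. So $\int_0^t|\delta B_t|\lesssim(\mathcal E\Lambda)^{1/2}$. Combining this with (5.7),

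$$
\delta Q_t=(\gamma-1)^2\varepsilon_1\delta G+\tilde r,\qquad|\delta Q(0)|+\int_0^t|\tilde r|\lesssim(\mathcal E\Lambda)^{1/2}(t).
$$

Fix $t$ and put $p(s)=\delta\Phi(t)-\delta\Phi(s)$. Then $p'=-\delta G$, $p(t)=0$ and $|p|\le2N(t)$. Integrating by parts,

$$
\int_0^t\delta G\,\delta Q=p(0)\,\delta Q(0)+\int_0^tp\,\tilde r-\frac{(\gamma-1)^2}2\int_0^t\varepsilon_1(p^2)'.
$$

Integrate the last term by parts once more and use $\varepsilon_1(0)+\int_0^t|\partial_t\varepsilon_1|\lesssim\mathcal E(t)$. For every $\eta>0$ this gives

$$
\Big|\int_0^t\delta G\,\delta Q\Big|\le CN(\mathcal E\Lambda)^{1/2}+C\mathcal EN^2\le\eta\Lambda+C_\eta\mathcal EN^2.\tag{5.10}
$$

**Step 3: coercivity.** We have $\delta(JS)=\frac12(J_1+J_2)\delta S+\frac12(S_1+S_2)\delta J$. By (2.1) and (5.9),

$$
\begin{aligned}
\delta S\cdot\delta U_y&\ge c\mathcal J|\delta S|^2+\delta G\,\delta Q-C|\delta S|\big((1+\Sigma)z+\sqrt d\big)\\
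&\ge\tfrac c2\mathcal J|\delta S|^2+\delta G\,\delta Q-C\big(t(1+\Sigma^2)\Lambda+d\big).
\end{aligned}
$$

Integrate in time. Then (5.3) and (5.10), with $\eta$ small, give (5.2). ∎

## 6. Stability

For the existence proof we must also compare solutions whose densities differ far away. In this section, $m$ and the cells always refer to $\rho_0$. Let $\Omega_n=\{|m|<n\}$, with $\Omega_\infty=\mathbb R$.

Fix $n\in\{2,3,\dots,\infty\}$. Consider two solutions with initial densities $\rho^{(1)},\rho^{(2)}\le\rho_0$, both equal to $\rho_0$ on $\Omega_n$. Assume that each, with its own density, satisfies $J\ge1/K$ and (1.3) on the cells $I_j$. By (1.6), Lemma 6 applies for a.e. $y$, with uniform constants. Put

$$
\Delta=\sqrt{\rho^{(1)}}\,U_1-\sqrt{\rho^{(2)}}\,U_2,\qquad d_j=\int_{I_j}\big(|\Delta(y,0)|^2+d(y)\big)dy.
$$

**Proposition 7.** *For every integer $k$ with $|k|\le n-2$,*

$$
\sup_{t\le T}\|\Delta\|^2_{L^2(I_k)}+\int_{I_k}\Lambda(y,T)\,dy\lesssim\sum_j2^{-|j-k|}d_j+2^{|k|-n}.
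$$

*Proof.* Define

$$
X_j(t)=\sup_{s\le t}\|\Delta(s)\|^2_{L^2(I_j)}+\int_{I_j}\mathcal D(y,t)\,dy,\qquad N_j(t)=\sup_{s\le t}\|\delta\Phi(s)\|_{L^\infty(I_j^*)}.
$$

Write $X_j^*=X_{j-1}+X_j+X_{j+1}$, and similarly $d_j^*$. By (1.3), $\int_{I_j}\mathcal E(y,T)\,dy\lesssim1$. By (5.4), $\mathcal D\lesssim\mathcal E$. Hence $X_j\lesssim1$ for all $j$.

Let $|j|\le n-2$, so that both densities equal $\rho_0$ on $I_j^*$. Testing $\rho_0\delta U_t=\delta S_y$ with $\varphi_j\delta U$ gives

$$
\frac12\Big[\int\varphi_j|\Delta|^2dy\Big]_0^t+\int\varphi_j\int_0^t\delta S\cdot\delta U_y\,ds\,dy=-\int_0^t\!\!\int\partial_y\varphi_j\,\delta U\cdot\delta S\,dy\,ds.\tag{6.1}
$$

To justify this, note that

$$
|\partial_yU_i|\lesssim\sqrt{J_i}\big(\sqrt{J_i}|S_i|+\sqrt{\varepsilon_i}\big)+\varepsilon_i,\qquad\sqrt{J_i}\lesssim1+\sqrt{\mathcal E}.
$$

So for a.e. $t$ we have $\delta U_y\in(L^1+L^2)(I_j^*)$, while $\delta S\in H^1(I_j^*)$ and $\Delta,\Delta_t\in L^2(I_j^*)$. Thus (B) applies. Also $\int_0^T|\delta S||\delta U_y|\,dt\lesssim\mathcal E(y,T)$ by (5.3) and (5.4). We may therefore integrate from a positive time and let that time tend to zero.

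Insert (5.2) into (6.1). By (1.6), the function $s\big(1+\|\Sigma(s)\|^2_{L^\infty(I_j^*)}\big)$ has bounded integral over $(0,T)$. Gronwall's lemma gives

$$
X_j(t)\lesssim d_j^*+N_j(t)^2+\int_0^t\|\Delta\|_{L^2(I_j^*)}\|\delta S\|_{L^2(I_j^*)}\,ds.\tag{6.2}
$$

Let $g(s)=\|\delta S(s)\|_{L^2(I_j^*)}$, so that $\int_0^tg^2\le X_j^*(t)$. Splitting the time integral at $(t-\eta)_+$ shows that, for any $\eta>0$,

$$
\sup_{s\le t}\|\delta\Phi(s)\|^2_{L^2(I_j^*)}\le2\eta\int_0^tg^2+\frac{2T}\eta\int_0^t(t-s)g^2\,ds\le2\eta X_j^*(t)+\frac{2T}\eta\int_0^tX_j^*.
$$

Furthermore, $\delta\Phi_y=\rho_0(\delta u-\delta u_0)$, so $\|\delta\Phi_y\|^2_{L^2(I_j^*)}\lesssim X_j^*$. By (1.5) and Young's inequality, for every $\eta>0$,

$$
N_j(t)^2\le\eta X_j^*(t)+C_\eta\int_0^tX_j^*.\tag{6.3}
$$

The last term of (6.2) obeys the same bound. Choosing $\eta$ small,

$$
X_j(t)\le Cd_j^*+\tfrac1{10}X_j^*(t)+C\int_0^tX_j^*\qquad(|j|\le n-2).
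$$

Let $X=\sum_j2^{-|j-k|}X_j$, which is finite. Then $\sum_j2^{-|j-k|}X_j^*\le5X$. The indices with $|j|>n-2$ contribute at most $C2^{|k|-n}$ to $X$. Summing and absorbing $X/2$,

$$
X(t)\lesssim\sum_j2^{-|j-k|}d_j+2^{|k|-n}+\int_0^tX.
$$

Gronwall's lemma bounds $X(T)$. Finally, (6.3) gives $\int_{I_k}\Lambda(y,T)\,dy\lesssim d_k+X_k^*(T)$. ∎

## 7. Proof of Theorem 1

**Uniqueness.** Apply Proposition 7 with $n=\infty$ to two solutions with the same data. By (5.1), they have the same $J,h,P,U_y$ and $\sqrt{\rho_0}U$. Since $\rho_0>0$ on a set of positive measure, they have the same $U$.

**Approximation.** Put $\rho^n=\rho_0\mathbf 1_{\Omega_n}$. This density is nontrivial and has mass at most $2n$. By (H), $e_0\in L^1(\Omega_n)$. Choose $U_0^n,h_0^n,p^n\in C_c^\infty(\mathbb R)$ with $p^n\ge0$ and

$$
\|\sqrt{\rho^n}(U_0^n-U_0)\|_2+\|h_0^n-h_0\mathbf 1_{\Omega_n}\|_2+\|p^n-\sqrt{P_0}\,\mathbf 1_{\Omega_n}\|_2\le\frac1n.
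$$

Set $P_0^n=(p^n)^2$. For every interval $I$,

$$
\int_Ie_0^n\le2\int_{I\cap\Omega_n}e_0+C\le C\Big(1+\int_I\rho^n\Big).
$$

So these data satisfy (H) uniformly in $n$. Theorem A gives global solutions, and Propositions 4 and 5(a) apply to them. Each cell of $\rho_0$ has $\rho^n$-mass at most $2$, so it is covered by a bounded number of cells of $\rho^n$. Hence $J^n\ge1/K$ and (1.3) hold on the cells of $\rho_0$, with $K=K(\gamma,\mu,\bar\rho,A,T)$.

**Convergence.** Compare the solutions with indices $n'\ge n$. We have $d_j\lesssim n^{-2}$ for $|j|\le n-2$, and $d_j\lesssim1$ for all $j$. For fixed $k$, the right side in Proposition 7 therefore tends to zero as $n\to\infty$. By (5.1), for all $k$ and $T$ the following sequences are Cauchy:

- $\sqrt{\rho^n}U^n$ in $C([0,T];L^2(I_k))$;
- $S^n$ in $L^2(I_k\times(0,T))$;
- $\sqrt{J^n}$ and $h^n$ in $L^2(I_k;C[0,T])$;
- $\varepsilon^n$ in $L^1(I_k;C[0,T])$;
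- $U^n_y$ in $L^1_{\rm loc}(\mathbb R\times[0,T])$.

By Poincaré's inequality with a $\rho_0$-weighted mean, $U^n$ converges in $L^1(0,T;W^{1,1}_{\rm loc})$.

Pass to a diagonal subsequence. For a.e. $y$ and all $T$, the functions $S^n(y,\cdot)$ converge in $L^2(0,T)$, and $(J^n,h^n,\varepsilon^n)(y,\cdot)$ converge uniformly with $J^n\ge1/K$. Hence $P^n(y,\cdot)$ converges uniformly as well.

The integrated form of (2.1) passes to the limit, and so does the relation $U_y=(JG+Q,\ (JF-a)/\mu)$. Thus the limit satisfies (1.1) with the right initial values, and $S$ is given by the formula in (1.2). The equation $\rho_0U_t=S_y$ passes to the limit in distributions, and $\sqrt{\rho_0}U$ is continuous in time with the right initial value. The bound (1.3) follows from Fatou's lemma and weak lower semicontinuity.

The limit is therefore a global solution. The estimate $P+|h|^2\lesssim1/t$ follows from (1.6) and Lemma 2(c). This proves (a).

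**Lipschitz dependence.** By (a), both solutions satisfy (1.3) with $K=K(\gamma,\mu,\bar\rho,A,T)$. Apply Proposition 7 with $n=\infty$, and use (5.1) and $JP=(\gamma-1)(\varepsilon-B)$. This proves (b).

**Regularity.** Under the hypotheses of (c), choose the approximate data differently. Let $U_0^n=U_0$ on $\Omega_n$, extended continuously by constants. Put

$$
h_0^n=\zeta_nh_0,\qquad P_0^n=\zeta_nP_0,\qquad\zeta_n=\min\{1,(n-|m|)_+\}.
$$

The set $\Omega_n$ is a finite union of cells, and $|\zeta_n'|\le\bar\rho$. So these data, with density $\rho^n$, satisfy the hypotheses of Theorem A. They satisfy (H) and the relevant hypothesis of Proposition 5(b) uniformly in $n$.

They also agree with the given data on $\Omega_{n-1}$, so the convergence argument above applies. The bounds of Proposition 5(b) pass to the limit, which by uniqueness is the solution in (a). This proves (c). ∎
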